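\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Circ}{\mathbb{T}}
\newcommand{\Irr}{\mathbb{I}}
\newcommand{\Baire}{\Nat^{\Nat}}
\newcommand{\Cantor}{2^{\Nat}}
\newcommand{\Cont}{\mathrm{PoPC}}
\newcommand{\BI}{\mathrm{BI}_{\mathbf{M}}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Site}{\mathbf{C}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\asub}{\subseteq^{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
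\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The principles of pointfree continuity]
{A classification of the principles of pointfree continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For the unit interval, the Cantor space and the Baire space, the
  principle of pointfree continuity of Kawai and Sambin amounts to the
  Heine--Borel theorem, the fan theorem and monotone bar induction. We
  determine all implications between the instances of this principle for
  Polish spaces that are valid in Grothendieck toposes. The principle for
  $X$ implies the principle for $Y$ if and only if $Y$ is covered, stably
  under pullback of locales, by continuous maps from open subspaces of
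  finite powers of $X$. When $X$ is $\sigma$-compact, this means that $Y$
  is a countable union of images of such maps. Every class of spaces
  closed under this kind of covering is exactly the class of spaces that
  satisfy the principle in some two-valued topos, in which moreover all
  functions between Polish spaces are continuous.

  Under countable choice, every instance is either true or equivalent to
  the fan theorem or to bar induction. Without choice, there are continuum
  many independent instances between the Heine--Borel theorem and the fan
  theorem, and again between the fan theorem and bar induction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Introduction}
Brouwer's proof that every real function on the unit interval is uniformly
continuous \cite{Brouwer} is usually traced to two assumptions: that
functions of choice sequences are continuous, and that bars are inductive.
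Pointfree topology gives the second assumption a meaning for every space.
It says that a family of opens which covers the points also covers the
space formally (Fourman and Grayson \cite{FG}). Kawai and Sambin \cite{KS}
turned this into a principle of continuity. For a pointfree space $X$, the
\emph{principle of pointfree continuity} $\Cont_X$ says that a relation
between formal neighbourhoods which sends each point of $X$ to a natural
number is already a pointfree map. They showed that for the Baire space,
the Cantor space and the unit interval it is equivalent to monotone bar
induction, the fan theorem and the Heine--Borel theorem, respectively.
These form a chain
\[
  \BI \implies \FAN \implies \HB .
\]
The first implication is strict by Fourman and Hyland \cite{FH}. In the
absence of countable choice the second is strict too, by Moerdijk
\cite{Moerdijk}.

Analysis uses many other spaces, and each of them has its own principle.
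The aim of this paper is to find out how all these principles are related,
when $X$ ranges over the Polish (complete separable metric) spaces. Let us
say that one principle \emph{implies} another if the second holds in every
Grothendieck topos in which the first does. It turns out that implication
is a purely topological relation between the spaces
(Theorem~\ref{thm:Main}):
\begin{quote}
  \emph{$\Cont_X$ implies $\Cont_Y$ if and only if $Y$ is stably covered
  by continuous maps from open subspaces of finite powers of $X$.}
\end{quote}
Here a family of maps is a stable cover if no non-trivial locale over $Y$
is disjoint from all of them. If $X$ is $\sigma$-compact, the condition
says simply that countably many images of such maps exhaust $Y$. The same
reading is correct for every $X$ if there is a measurable cardinal, but it
can fail in the constructible universe. The theorem also covers any family
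of hypotheses $\Cont_X$.

The proof has two halves. In Section~\ref{sec:Polish} we establish the
implications. The main step is that $\Cont_X$ and $\Cont_{X'}$ together
imply $\Cont_{X\times X'}$, although spatial locales in general are not
closed under products. In Section~\ref{sec:Classification} we show that
there are no other implications. For each family of hypotheses we build a
single topos in which their consequences are true and every other instance
is false. In this topos every function between Polish spaces is induced by
a pointfree map. Thus even a very strong form of Brouwer's first assumption
creates no new implication between instances of the second.

In Section~\ref{sec:Familiar} we characterise the spaces whose principles
lie above or below $\HB$, $\FAN$ and $\BI$. The two separations quoted
above are special cases. We also find that the principle for
infinite-dimensional separable Banach spaces is incomparable with the fan
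theorem, and that the two together are still weaker than bar induction.
Countable choice collapses the whole picture to three cases. In
Section~\ref{sec:Variety} we show how far this is from the truth without
choice: the infinite subsets of $\Nat$, ordered by almost inclusion, embed
into each of the two gaps of the chain above.

Earlier refinements of the chain vary the logical complexity of the bars
and keep the space fixed (see Lubarsky and Diener \cite{LD} and Diener
\cite{Diener}). To our knowledge, the dependence on the space has not been
classified before. Several of our tools are known. Sheaves on a category of
spaces were used to validate Brouwer's principles by Fourman
\cite{Fourman84} and by van der Hoeven and Moerdijk \cite{vdHM}. The use of
connectedness to restrict the points of a sheaf model comes from
\cite{FH,Moerdijk}. The spirals of Section~\ref{sec:Variety} are a variant
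of those of Waraszkiewicz \cite{Wara}.

\subsection*{Remark on foundations}
Our metatheory is ZFC, and a Polish space always means a Polish space of
the metatheory. The principles themselves are read in the intuitionistic
internal logic of a Grothendieck topos, where no choice is assumed beyond
unique choice. Such a topos gives a model of IZF (Fourman \cite{Fourman80})
and of the Minimalist Foundation \cite{Maietti}, the choice-free foundation
adopted in \cite{KS}. Hence our non-implications yield unprovability in
these systems whenever the spaces have recursive presentations. Our
positive results assert validity in all Grothendieck toposes. They use
classical facts about the spaces, and we do not claim that each of them is
derivable in a given constructive system.

\begin{notation}
  We identify a Polish space with its locale, and refer to Johnstone
  \cite{Stone,Elephant} for locales and toposes. The inverse image of a map
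  $f$ of locales is written $f^{*}$. The largest open of a locale is
  written $1$, and a locale is \emph{trivial} if it has only one open. We
  write $u\times v$ for an open rectangle in a product, and $\Nat_{\infty}$
  for the one-point compactification of $\Nat$. Countable includes finite,
  and the empty product is the one-point space. Facts from descriptive set
  theory are quoted from Kechris \cite{Kechris}.
\end{notation}

\section{Continuity principle for Polish spaces}\label{sec:Polish}

\subsection{Polish spaces in a topos}\label{sec:InTopos}
A Polish space $X$ is presented by an inductively generated formal topology
on a countable set of formal balls (Vickers \cite{Vickers}). Given a
Grothendieck topos $\E$, we regard the base and the axioms as constant
objects and generate the cover in $\E$. With the greatest compatible
positivity, this gives a positive topology $X_{\E}$ in the sense of
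\cite{KS}. Its locale is the pullback of $X$ to $\E$, and so does not
depend on the presentation. Its ideal points are the points of this locale.
For $\Baire$, $\Cantor$ and $[0,1]$ we obtain, up to isomorphism, the usual
formal Baire space, Cantor space and unit interval of $\E$. We drop the
subscript when arguing internally.

We use the following standard facts.
\begin{enumerate}[(L1)]
  \item The locale product of two Polish spaces is their topological
    product, because countably presented locales are spatial
    \cite{FG,Heckmann}. The passage from $X$ to $X_{\E}$ preserves finite
    products, open and closed sublocales, regularity and compactness
    \cite[Part C]{Elephant}.
  \item A regular locale $Y$ has a closed diagonal. Two maps
    $f,g\colon Z\to Y$ with $f^{*}\le g^{*}$ are equal
    \cite[Chapter III, Section 1]{Stone}.
  \item For an object $A$ of $\E$, let $\Lambda(A)$ be the locale whose
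    opens are the subobjects of $A$. At stage $A$, the opens of $X_{\E}$
    are the opens of $\Lambda(A)\times X$, its points are the maps
    $\Lambda(A)\to X$, and the maps $X_{\E}\to Y_{\E}$ are the maps
    $\Lambda(A)\times X\to Y$. These identifications are natural in $A$.
    They hold because the hyperconnected--localic factorisation is stable
    under pullback \cite[Chapter VI]{JT}.
\end{enumerate}

Let $\mathcal{S}$ and $\mathcal{T}$ be positive topologies. The principle
$\Cont_{\mathcal{S},\mathcal{T}}$ of \cite[Definition 2.19]{KS} says that a
relation between their bases is a formal map as soon as its image operation
carries ideal points to ideal points. When $\mathcal{T}$ has the greatest
compatible positivity, a formal map is just a relation which presents a map
of locales \cite[Corollary 2.27]{KS}.

\begin{definition}
  For a Polish space $X$, the principle $\Cont_X$ is
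  $\Cont_{X_{\E},\mathcal{N}}$, where $\mathcal{N}$ is the discrete
  topology on $\Nat$. For a class $\X$ of Polish spaces, we say that
  $\Cont_{\X}$ holds in $\E$ if $\Cont_X$ does for every $X\in\X$. An open
  of $X_{\E}$ is \emph{full} if it contains every point.
\end{definition}

The next lemma is proved as in the special cases treated in \cite{KS}.

\begin{lemma}\label{lem:Full}
  The following are equivalent in $\E$.
  \begin{enumerate}
    \item $\Cont_X$.
    \item Every full open of $X$ is equal to $1$.
    \item $X$ is spatial.
    \item $\Cont_{X,\mathcal{T}}$ holds for every $\mathcal{T}$ with the
      greatest compatible positivity.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1 $\Rightarrow$ 2) Let $U$ be a set of basic opens whose join is full.
  The relation $U\times\{0\}$ sends every ideal point to $\{0\}$, so it is
  a formal map. Hence its domain $U$ covers $X$.

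  \smallskip\noindent
  (2 $\Rightarrow$ 3) Suppose that every point of an open $a$ lies in the
  open $U$. If $\neg b\vee a=1$, then $\neg b\vee U$ is full. It is
  therefore $1$, and so $b\le U$. By regularity, $a\le U$.

  \smallskip\noindent
  (3 $\Rightarrow$ 4) is \cite[Proposition 2.28]{KS}, and
  (4 $\Rightarrow$ 1) is a special case.
\end{proof}

From now on we use $\Cont_X$ in the form (2). By (L3), an open $U$ of
$\Lambda(A)\times X$ is full at stage $A$ if and only if
\begin{equation}\label{eq:Full}
  (\Lambda(g),x)^{*}U=1\quad\text{for all $g\colon A'\to A$ and
  $x\colon\Lambda(A')\to X$.}
\end{equation}
In a topos of sheaves it suffices to consider representable stages.

By \cite[Theorem 3.10, Section 3.4 and Theorem 4.3]{KS}, we may identify
$\BI$, $\FAN$ and $\HB$ with $\Cont_{\Baire}$, $\Cont_{\Cantor}$ and
$\Cont_{[0,1]}$. Thus $\FAN$ is the fan theorem for arbitrary bars, and
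$\HB$ concerns arbitrary open covers of the Dedekind unit interval.

\subsection{Stable covers}\label{sec:Stable}
In this subsection we work in the metatheory.

\begin{definition}\label{def:Stable}
  A map of locales $y\colon Z\to Y$ \emph{avoids} a map $f\colon W\to Y$ if
  the pullback $Z\times_Y W$ is trivial. A family of continuous maps
  $f_i\colon W_i\to Y$ between Polish spaces is a \emph{stable cover} if
  every map $Z\to Y$ which avoids all $f_i$ has trivial domain.
\end{definition}

\begin{lemma}\label{lem:Descent}
  Let $(f_i\colon W_i\to Y)_{i}$ be a stable cover.
  \begin{enumerate}
    \item Let $L$ be a locale and $U$ an open of $L\times Y$. If
      $(\id\times f_i)^{*}U=1$ for all $i$, then $U=1$.
    \item Let $g\colon Y\to Y'$. A map $Z\to Y'$ which avoids every
      $g\circ f_i$ avoids $g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Apply the definition to the closed complement of $U$ for (1), and to
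  $Z\times_{Y'}Y$ for (2).
\end{proof}

Stable covers have a simple description in terms of points. In a forcing
extension, a Polish space is reinterpreted as its completion, and a
continuous map by its extension to the completions (cf.\ Zapletal
\cite{Zapletal}).

\begin{lemma}\label{lem:Forcing}
  Let $f_i\colon W_i\to Y$ be continuous maps between Polish spaces.
  \begin{enumerate}
    \item They form a stable cover if and only if, in every forcing
      extension, each point of $Y$ lies in the image of some $f_i$.
    \item If countably many of their images exhaust $Y$, then they form a
      stable cover.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) A non-trivial locale has a non-trivial Boolean sublocale, given by
  its regular opens. So in Definition~\ref{def:Stable} we may assume that
  the frame of $Z$ is a complete Boolean algebra $\mathbb{B}$. A map
  $y\colon Z\to Y$ is then the same as a $\mathbb{B}$-name for a point of
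  $Y$, and the locale $Z\times_Y W_i$ over $Z$ is the fibre of $f_i$ over
  $y$, computed in $V^{\mathbb{B}}$. Since $V^{\mathbb{B}}$ satisfies ZFC,
  this closed sublocale of $W_i$ is trivial there exactly when it has no
  points. Thus $y$ avoids $f_i$ if and only if $\mathbb{B}$ forces that $y$
  is not in the image of $f_i$.

  \smallskip\noindent
  (2) That a given sequence of maps is jointly surjective is a $\Pi^1_2$
  statement. By Shoenfield's absoluteness theorem
  \cite[Theorem 25.20]{Jech} it remains true in every forcing extension.
\end{proof}

The following is our means of showing that a family is not a stable cover.

\begin{lemma}\label{lem:Kernel}
  Let $\J$ be a family of closed subsets of a Polish space $Y$ such that
  $Y$ is not a countable union of members of $\J$. Suppose that the image
  of each $f_i\colon W_i\to Y$ is contained in a countable union of members
  of $\J$. Then $(f_i)_i$ is not a stable cover.
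\end{lemma}
\begin{proof}
  Let $G$ be the union of the open sets which are covered by countably many
  members of $\J$. By second countability $G$ is itself such a set, so
  $H=Y\setminus G$ is non-empty. Each $F\in\J$ is nowhere dense in $H$: if
  $V$ is open and $V\cap H\subseteq F$, then $V\subseteq G\cup F$, and
  hence $V\subseteq G$. Let $Z$ be the smallest dense sublocale of $H$. It
  is non-trivial and disjoint from every $F\in\J$.

  Suppose that $f_i(W_i)\subseteq\bigcup_n F_n$ with $F_n\in\J$. The closed
  sets $f_i^{-1}(F_n)$ form a stable cover of $W_i$ by
  Lemma~\ref{lem:Forcing}(2), and $Z$ avoids the restriction of $f_i$ to
  each of them. By Lemma~\ref{lem:Descent}(2), $Z$ avoids $f_i$.
\end{proof}

\subsection{Closure properties}\label{sec:Closure}
Fix a Grothendieck topos $\E$.

\begin{proposition}\label{prop:Closure}
  \leavevmode
  \begin{enumerate}
    \item $\Cont$ holds for the one-point space, and passes from a space to
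      its open subspaces.
    \item If $(f_i\colon W_i\to Y)_i$ is a stable cover and $\Cont_{W_i}$
      holds in $\E$ for all $i$, then so does $\Cont_Y$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) is immediate from Lemma~\ref{lem:Full}(3). For (2), let $U$ be a full
  open of $Y$ at some stage. Each $f_i^{*}U$ is full, hence equal to $1$.
  Then $U=1$ by Lemma~\ref{lem:Descent}(1).
\end{proof}

Products need more work. Even classically, the square of a spatial locale
need not be spatial \cite[Chapter II, 2.14]{Stone}. We begin with a form of
the tube lemma.

\begin{lemma}\label{lem:Tube}
  The following holds in $\E$. Assume $\Cont_X$ and $\Cont_{X'}$, and let
  $U$ be a full open of $X\times X'$. If $K$ is a compact locale and
  $k\colon K\to X'$, then $(\id\times k)^{*}U=1$.
\end{lemma}
\begin{proof}
  Put $U'=(\id\times k)^{*}U$ and $V=\bigvee\{v\mid v\times1\le U'\}$. Then
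  $V\times 1\le U'$, so by $\Cont_X$ it suffices to show that $V$ is full.

  Let $x$ be a point of $X$. The fibre of $U$ over $x$ is a full open of
  $X'$, hence is $1$. So the fibre of $U'$ over $x$ is $1$. This fibre is
  the join of the opens $u$ of $K$ such that $v\times u\le U'$ for some
  neighbourhood $v$ of $x$. Finitely many such $u$ cover $K$. The meet of
  the corresponding neighbourhoods contains $x$ and lies below $V$.
\end{proof}

Note that $K$ is any compact locale of $\E$; it need not have points.

\begin{theorem}\label{thm:Product}
  Let $X$ and $X'$ be Polish spaces. If $\Cont_X$ and $\Cont_{X'}$ hold in
  $\E$, then so does $\Cont_{X\times X'}$.
\end{theorem}
\begin{proof}
  We may assume that the spaces are non-empty. Let $U$ be a full open of
  $X\times X'$ at some stage. By Hurewicz's theorem
  \cite[Theorem 7.10]{Kechris}, either $X'$ is $\sigma$-compact or it has a
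  closed subspace homeomorphic to $\Baire$.

  Suppose first that $X'=\bigcup_n K_n$ with $K_n$ compact. By
  Lemma~\ref{lem:Tube}, the restriction of $U$ to each $X\times K_n$ is
  $1$. These subspaces form a stable cover, so $U=1$.

  Now suppose that $B\subseteq X'$ is a closed copy of $\Baire$, with open
  complement $G$. There is a continuous surjection
  $h\colon B\to X\times X'$ \cite[Theorem 7.9]{Kechris}. Arguing in $\E$,
  let $V$ be the unique open of $X'$ such that $G\le V$ and the restriction
  of $V$ to $B$ is $h^{*}U$. We claim that $V$ is full.

  Let $x'$ be a point of $X'$, and let $K$ be the pullback of $B$ along
  $x'$. This is the closed complement of $x'^{*}G$ in the one-point locale,
  so it is compact. Let $(k_1,k_2)\colon K\to X\times X'$ be the composite
  of $K\to B$ with $h$. By Lemma~\ref{lem:Tube},
  \[
    (k_1,k_2)^{*}U=(k_1,\id)^{*}(\id\times k_2)^{*}U=1 .
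  \]
  Hence $x'^{*}V$ contains both $x'^{*}G$ and its closed complement $K$.
  So $x'^{*}V=1$, which proves the claim.

  By $\Cont_{X'}$ we obtain $V=1$, and therefore $h^{*}U=1$. Since $h$ is a
  stable cover by Lemma~\ref{lem:Forcing}(2), we conclude that $U=1$.
\end{proof}

\begin{definition}
  For a class $\X$ of Polish spaces, let $\Op(\X)$ be the class of open
  subspaces of finite products of members of $\X$. Let $\gen{\X}$ be the
  class of Polish spaces $Y$ for which the continuous maps $W\to Y$ with
  $W\in\Op(\X)$ form a stable cover.
\end{definition}

\begin{corollary}\label{cor:Sound}
  If $\Cont_{\X}$ holds in $\E$, then so does $\Cont_Y$ for every
  $Y\in\gen{\X}$.
\end{corollary}
\begin{proof}
  By Proposition~\ref{prop:Closure} and Theorem~\ref{thm:Product}.
\end{proof}

\section{Classification of the continuity principles}
\label{sec:Classification}
We now prove the converse of Corollary~\ref{cor:Sound}. If $Y$ is not in
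$\gen{\X}$, some non-trivial $y\colon Z\to Y$ avoids all the relevant maps.
We would like the complement of $y$ to be a full open of $Y$. But at stage
$Z$ the map $y$ is itself a point. The remedy is to enlarge $Z$ so that $y$
no longer extends to it.

\subsection{Locales with a dense point}\label{sec:Dense}
For a locale $Z$, let $Z^{+}$ be the locale whose frame is obtained from
that of $Z$ by adjoining a new least element. The old least element is now
an open point $t$ which lies below every non-zero open. Its closed
complement is $Z$. If $Z$ is trivial, then $Z^{+}$ is the one-point locale.

Let $W$ be a Polish space and $O$ an open sublocale of $Z^{+}\times W$. We
define the open subspace $W_O$ of $W$ by $O\wedge(t\times1)=t\times W_O$,
and write $j\colon W_O\to O$ for the inclusion.

\begin{lemma}\label{lem:Dense}
  The projection to $W$ restricts to a map $p\colon O\to W_O$. Moreover:
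  \begin{enumerate}
    \item if $Y$ is regular, then $x=x\circ j\circ p$ for every map
      $x\colon O\to Y$;
    \item if $Z$ has no points, then $o=j\circ p\circ o$ for every point
      $o$ of $O$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An open $V\le O$ is a join of rectangles $u\times v$ with $t\le u$. For
  each of them $t\times v\le V$, that is, $v\le j^{*}V$. Hence
  $V\le 1\times j^{*}V$. Taking $V=O$ shows that $p$ exists. In general we
  obtain $V\le p^{*}j^{*}V$, and (1) follows by (L2). For (2), note that
  $t$ is then the only point of $Z^{+}$.
\end{proof}

\subsection{The model}\label{sec:Model}
Fix a class $\X$ of Polish spaces, and put
$\W=\Op(\X\cup\{\Nat_{\infty}\})$. Up to homeomorphism, $\W$ is closed
under open subspaces and finite products.

Let $Y\notin\gen{\X}$. Choose a non-trivial locale $Z_Y$ and a map
$y\colon Z_Y\to Y$ which avoids all maps from members of $\Op(\X)$. Each
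member of $\W$ is a countable union of copies of members of $\Op(\X)$,
obtained by fixing the coordinates in $\Nat_{\infty}$. By
Lemmas~\ref{lem:Forcing}(2) and~\ref{lem:Descent}(2),
\begin{equation}\label{eq:Avoid}
  \text{$y$ avoids every continuous map $W\to Y$ with $W\in\W$.}
\end{equation}
In particular $y$ avoids every point of $Y$, so $Z_Y$ has no points. We
make one such choice for each homeomorphism type outside $\gen{\X}$; there
is only a set of these types.

\begin{definition}
  Let $\Site$ be the full subcategory of locales on the open sublocales of
  $Z^{+}\times W$, where $W\in\W$ and $Z$ is either trivial or one of the
  $Z_Y$. Let $\E_{\X}$ be the topos of sheaves on $\Site$ for the topology
  of open covers.
\end{definition}

The site is essentially small and subcanonical. It contains $\W$, and it
contains $O\times X$ whenever $O\in\Site$ and $X\in\W$.

For $O\in\Site$, the opens of $\Lambda(O)$ are the closed sieves on $O$. We
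define maps of locales $i\colon O\to\Lambda(O)$ and
$r\colon\Lambda(O)\to O$ by
\begin{align*}
  i^{*}S&=\bigvee\{v\le O\mid\text{the inclusion of $v$ belongs to $S$}\},\\
  r^{*}v&=\{g\colon O'\to O\mid\text{$g$ factors through $v$}\}.
\end{align*}
Both preserve finite meets, and they preserve joins because the covers of
$\Site$ are the open covers. We have $i^{*}r^{*}v=v$ and
$r^{*}i^{*}S\le S$. Also $r\circ\Lambda(g)=g\circ r$ for every $g$ in
$\Site$.

\begin{lemma}\label{lem:Points}
  Let $Y$ be a Polish space. The points of $Y$ in $\E_{\X}$ at stage $O$
  are exactly the maps $x\circ r$, where $x\colon O\to Y$. This identifies
  the sheaf of points with the sheaf of maps of locales into $Y$.
\end{lemma}
\begin{proof}
  If $x'\colon\Lambda(O)\to Y$, then $r^{*}i^{*}x'^{*}\le x'^{*}$, so
  $x'=(x'\circ i)\circ r$ by (L2). The factorisation is unique since
  $r\circ i=\id$, and it is natural since $r$ is.
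\end{proof}

We say that a topos satisfies \emph{Brouwer continuity} if the following
holds in it for all Polish spaces $Y$ and $Y'$.
\begin{description}
  \item[($\BC$)] Every function from the points of $Y$ to the points of
    $Y'$ is induced by a map of locales $Y\to Y'$.
\end{description}
In particular, every real function on $[0,1]$ is then uniformly continuous,
and every function $\Baire\to\Nat$ is induced by a formal map.

\begin{theorem}\label{thm:Model}
  The topos $\E_{\X}$ is two-valued, and satisfies
  \begin{enumerate}
    \item $\Cont_Y$ for every $Y\in\gen{\X}$;
    \item $\neg\Cont_Y$ for every Polish space $Y\notin\gen{\X}$;
    \item $\BC$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Every non-trivial $O\in\Site$ has a point, since $W_O$ is non-empty.
  Hence a non-zero subterminal sheaf is inhabited at the terminal object of
  $\Site$. So $\E_{\X}$ is two-valued.

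  \smallskip\noindent
  (1) By Corollary~\ref{cor:Sound}, it suffices to prove $\Cont_X$ for
  $X\in\X$. Let $U=\bigvee_{\lambda}S_{\lambda}\times a_{\lambda}$ be a
  full open of $\Lambda(O)\times X$. We apply \eqref{eq:Full} to the first
  projection $\pi\colon O\times X\to O$ and to the point given by the
  second projection. After applying $i^{*}$, this says that
  \[
    \bigvee_{\lambda}i^{*}(\Lambda(\pi)^{*}S_{\lambda})\wedge
    (1\times a_{\lambda})=1\quad\text{in $O\times X$.}
  \]
  Thus $O\times X$ is a join of rectangles $v\times a$ such that, for some
  $\lambda$, we have $\emptyset\ne a\le a_{\lambda}$ and the projection
  $v\times a\to O$ belongs to $S_{\lambda}$. A point of $a$ gives a map
  $v\to v\times a$ in $\Site$. Composing with it, we see that the inclusion
  of $v$ belongs to $S_{\lambda}$. So $r^{*}v\times a\le U$. The join of
  these rectangles is $(r\times\id)^{*}1=1$, and hence $U=1$.

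  \smallskip\noindent
  (2) Put $L=Z_Y^{+}$, which is an object of $\Site$. The graph $\Gamma$ of
  $y$ is closed in $Z_Y\times Y$ by (L2), and so it is closed in
  $L\times Y$. Let $U$ be its open complement. Since $\Gamma\cong Z_Y$ is
  non-trivial, $U\ne1$.

  Let $O\in\Site$, and let $g\colon O\to L$ and $x\colon O\to Y$ be any
  maps. By Lemma~\ref{lem:Dense}(1), $x=f\circ p$ for the continuous map
  $f=x\circ j\colon W_O\to Y$, and $W_O\in\W$. Let $Q$ be the pullback of
  $\Gamma$ along $(g,x)$. On $Q$ the map $g$ factors through $Z_Y$, and
  $y\circ g=f\circ p$. So $Q$ has a map to $Z_Y\times_Y W_O$, which is
  trivial by \eqref{eq:Avoid}. Therefore $(g,x)^{*}U=1$.

  By Lemma~\ref{lem:Points} and \eqref{eq:Full}, the open
  $(r\times\id)^{*}U$ of $\Lambda(L)\times Y$ is full. It is not $1$, as
  its inverse image under $i\times\id$ is $U$. Hence $\Cont_Y$ does not
  hold in $\E_{\X}$, and its negation holds by two-valuedness.

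  \smallskip\noindent
  (3) By Lemma~\ref{lem:Points}, a function at stage $O$ is a natural
  assignment of a map $F(g,x)\colon O'\to Y'$ to each pair
  $g\colon O'\to O$ and $x\colon O'\to Y$, where $O'\in\Site$. Taking for
  $O'$ the one-point space, define a function of sets
  \[
    \varphi\colon W_O\times Y\to Y',\qquad \varphi(w,z)=F(j\circ w,z).
  \]
  Taking $O'=\Nat_{\infty}$ and using naturality, we see that $\varphi$
  preserves limits of sequences. So it is continuous.

  For arbitrary $g$ and $x$, the maps $F(g,x)$ and
  $\varphi\circ(p\circ g,x)$ agree on the points of $O'$, by naturality and
  Lemma~\ref{lem:Dense}(2). They therefore agree on the space $W_{O'}$, and
  so they are equal by Lemma~\ref{lem:Dense}(1). Thus $F$ is induced by the
  map $\varphi\circ((p\circ r)\times\id)\colon\Lambda(O)\times Y\to Y'$.
\end{proof}

\begin{remark}
  The proof of (1) is the generic point argument of \cite{Fourman84,vdHM},
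  and the use of $\Nat_{\infty}$ in (3) follows Johnstone
  \cite{TopologicalTopos}. The extra ingredient is the presence of the
  locales $Z^{+}$ in the site. By Lemma~\ref{lem:Dense} they add no points
  to any Polish space, but they do add opens.
\end{remark}

\subsection{Classification theorem}\label{sec:Main}

\begin{theorem}[Classification theorem]\label{thm:Main}
  Let $\X$ be a class of Polish spaces and $Y$ a Polish space. The
  following are equivalent.
  \begin{enumerate}
    \item $\Cont_Y$ holds in every Grothendieck topos that satisfies
      $\Cont_{\X}$.
    \item $\Cont_Y$ holds in every Grothendieck topos that satisfies
      $\Cont_{\X}$ and $\BC$.
    \item $Y\in\gen{\X}$.
  \end{enumerate}
  They are implied by the following condition.
  \begin{enumerate}
    \setcounter{enumi}{3}
    \item $Y$ is a countable union of continuous images of open subspaces
      of finite products of members of $\X$.
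  \end{enumerate}
  All four are equivalent if every member of $\X$ is $\sigma$-compact. They
  are also equivalent if $\X$ is countable and there is a measurable
  cardinal.
\end{theorem}
\begin{proof}
  Clearly (1) implies (2). The implications (2 $\Rightarrow$ 3),
  (3 $\Rightarrow$ 1) and (4 $\Rightarrow$ 3) follow from
  Theorem~\ref{thm:Model}, Corollary~\ref{cor:Sound} and
  Lemma~\ref{lem:Forcing}(2), respectively.

  Suppose that the members of $\X$ are $\sigma$-compact. Then so are the
  members of $\Op(\X)$ and their continuous images. If (4) fails,
  Lemma~\ref{lem:Kernel} applies to the family of compact subsets of $Y$
  that lie in one of these images. So (3) fails.

  Finally, suppose that $\X$ is countable, that $\kappa$ is measurable, and
  that (3) holds. Collapse $2^{\aleph_0}$ to $\omega$. In the extension
  there are only countably many ground-model maps from members of $\Op(\X)$
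  to $Y$, and their images exhaust $Y$ by Lemma~\ref{lem:Forcing}(1). So
  (4) holds there. Now (4) is $\Sigma^1_3$ in codes for $\X$ and $Y$: it
  asserts the existence of a sequence of codes of continuous maps, a
  $\Pi^1_1$ condition, which are jointly surjective, a $\Pi^1_2$ condition.
  By the Martin--Solovay theorem, $\Sigma^1_3$ statements are absolute for
  forcing of size less than $\kappa$ \cite[Section 15]{Kanamori}. Hence (4)
  is true.
\end{proof}

We show in Section~\ref{sec:Sharp} that the last sentence of the theorem
cannot be proved in ZFC without the measurable cardinal.

\begin{corollary}\label{cor:Realise}
  A class $\X$ of Polish spaces is the class of all $X$ such that $\Cont_X$
  holds in some fixed Grothendieck topos if and only if $\X=\gen{\X}$. The
  topos can be taken to be two-valued and to satisfy $\BC$.
\end{corollary}
\begin{proof}
  By Corollary~\ref{cor:Sound} and Theorem~\ref{thm:Model}.
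\end{proof}

\section{Continuity on familiar spaces}\label{sec:Familiar}
As in the introduction, implication refers to all Grothendieck toposes.

\subsection{The three classical principles}\label{sec:Three}
Recall that two points of a space are in the same \emph{quasi-component} if
no clopen set separates them.

\begin{theorem}\label{thm:Three}
  Let $X$ be a Polish space.
  \begin{enumerate}
    \item $\Cont_X$ holds in every Grothendieck topos if and only if $X$ is
      countable. Otherwise $\BI$ implies $\Cont_X$, and $\Cont_X$ implies
      $\HB$.
    \item $\HB$ implies $\Cont_X$ if and only if $X$ is a countable union
      of continuous images of $[0,1]$.
    \item $\FAN$ implies $\Cont_X$ if and only if $X$ is $\sigma$-compact.
    \item $\Cont_X$ implies $\FAN$ if and only if some open subspace of $X$
      has uncountably many quasi-components.
    \item $\Cont_X$ implies $\BI$ if and only if some open subspace of a
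      finite power of $X$ maps continuously onto $\Baire$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We use Theorem~\ref{thm:Main} throughout.

  \smallskip\noindent
  (1) For the equivalence take $\X=\emptyset$. An uncountable $X$ is a
  continuous image of $\Baire$. It contains a Cantor set, which maps onto
  $[0,1]$, and this map extends to $X$ by Tietze's theorem.

  \smallskip\noindent
  (2) An open subset of $[0,1]^n$ is a countable union of cubes, and each
  cube is a continuous image of $[0,1]$.

  \smallskip\noindent
  (3) Open subsets of powers of $\Cantor$ are $\sigma$-compact, and every
  non-empty compact metric space is a continuous image of $\Cantor$.

  \smallskip\noindent
  (4) Let $W\subseteq X$ be open with uncountably many quasi-components.
  Since $W\times W$ is second countable, countably many clopen sets suffice
  to separate them. These define a map $W\to\Cantor$ whose image is
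  uncountable and analytic, and hence contains a Cantor set. A non-empty
  closed subset of $\Cantor$ is a retract, so $W$ maps onto $\Cantor$.

  Conversely, suppose that all open subsets of $X$ have countably many
  quasi-components. A continuous map from an open box
  $W_1\times\dots\times W_n$ to $\Cantor$ is constant on each product of
  quasi-components, as we see by changing one coordinate at a time. So
  every continuous map from a member of $\Op(\{X\})$ to $\Cantor$ has
  countable image. By Lemma~\ref{lem:Kernel} for the family of singletons,
  $\Cantor\notin\gen{\{X\}}$.

  \smallskip\noindent
  (5) The condition is clearly sufficient. Suppose that it fails, and
  consider the image in $\Baire$ of a member of $\Op(\{X\})$. It contains
  no closed copy of $\Baire$, because such a copy would be a retract of
  $\Baire$. Being analytic, it is therefore contained in a $\sigma$-compact
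  set, by the theorem of Kechris and Saint Raymond
  \cite[Corollary 21.23]{Kechris}. Now apply Lemma~\ref{lem:Kernel} to the
  compact subsets of $\Baire$.
\end{proof}

\begin{example}
  \leavevmode
  \begin{enumerate}
    \item Taking $X=\Baire$ in (3) and $X=\Cantor$ in (2), we recover the
      separations of \cite{FH} and \cite{Moerdijk}.
    \item The principles for the Hilbert cube and for separable manifolds
      of positive finite dimension are equivalent to $\HB$. The principle
      for a solenoid is equivalent to $\FAN$, although the space is
      connected.
    \item The topos $\E_{\emptyset}$ satisfies $\BC$, yet $\Cont_X$ is
      false in it for every uncountable $X$. So for each such $X$, the
      principle is strictly stronger than the variant for operations
      mentioned in \cite[Remark 2.20]{KS}.
  \end{enumerate}
\end{example}

By the Anderson--Kadec theorem \cite{BP}, every infinite-dimensional
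separable Banach space is homeomorphic to $\Real^{\Nat}$. Hence $\ell^2$,
$C[0,1]$ and the other usual function spaces all have the same principle.

\begin{corollary}\label{cor:Banach}
  Neither of $\Cont_{\Real^{\Nat}}$ and $\FAN$ implies the other, and their
  conjunction does not imply $\BI$.
\end{corollary}
\begin{proof}
  The space $\Real^{\Nat}$ is not $\sigma$-compact, and its open subsets
  have countably many components. This gives the first assertion. The
  conjunction follows from $\Cont_X$ for $X=\Real^{\Nat}\times\Cantor$. An
  open subset of a power of $X$ is a countable union of products of a
  connected set with a compact set. Its continuous images in $\Baire$ are
  therefore $\sigma$-compact, and Theorem~\ref{thm:Three}(5) applies.
\end{proof}

\subsection{The effect of countable choice}\label{sec:Choice}
With choice, only the size of the space matters. For $[0,1]$ this is well
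known (cf.\ \cite{Moerdijk}).

\begin{theorem}\label{thm:Choice}
  Suppose that in $\E$ every total relation from $\Nat$ to $\Nat$ contains
  a function. Let $X$ be an uncountable Polish space. Then in $\E$ the
  principle $\Cont_X$ is equivalent to $\FAN$ if $X$ is $\sigma$-compact,
  and to $\BI$ otherwise.
\end{theorem}
\begin{proof}
  Put $D=2$ in the first case and $D=\Nat$ in the second. By
  Theorem~\ref{thm:Three}, $\Cont_{D^{\Nat}}$ implies $\Cont_X$.

  For the converse, identify $D^{\Nat}$ with a closed subspace of $X$; in
  the second case this is possible by Hurewicz's theorem. Let $G$ be its
  complement, and put
  \[
    G_{n,m}=G\cup\{\alpha\in D^{\Nat}\mid\alpha(n)=m\}.
  \]
  For each $n$, these sets form an open cover of $X$.

  Arguing in $\E$, let $U$ be a full open of $D^{\Nat}$, and let $V\ge G$
  be the open of $X$ which restricts to $U$. Given a point $x$ of $X$,
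  choose $\alpha\in D^{\Nat}$ with $x\in G_{n,\alpha(n)}$ for all $n$. For
  some $l$, the basic open given by the first $l$ values of $\alpha$ lies
  below $U$. Then $x\in\bigwedge_{n<l}G_{n,\alpha(n)}\le V$. So $V$ is
  full. By $\Cont_X$ we have $V=1$, and hence $U=1$.
\end{proof}

\section{Intermediate continuity principles}\label{sec:Variety}
By Theorem~\ref{thm:Main}, finding new principles is now a problem in
general topology. We construct spaces in which a totally disconnected set
is tied together by chains of spirals. The winding pattern of the spirals
then controls the continuous maps between these spaces. We write $B\asub A$
if $B\setminus A$ is finite.

\subsection{Spirals and necklaces}\label{sec:Spirals}
Let $A=\{a_0<a_1<\cdots\}$ be an infinite subset of $\Nat$. Let
$\theta_A\colon[0,\infty)\to[0,\infty)$ be affine between consecutive
integers, with $\theta_A(2l)=0$ and $\theta_A(2l+1)=a_l!$. Writing
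$\Circ=\Real/\mathbb{Z}$, we define the \emph{spiral}
\[
  S_A=(\Circ\times\{0\})\cup
  \Bigl\{\Bigl(\theta_A(s)\bmod 1,\frac{1}{1+s}\Bigr)\Bigm| s\ge0\Bigr\}
  \subseteq\Circ\times[0,1].
\]
We call the two parts the \emph{circle} and the \emph{ray}. The ray is
dense, so $S_A$ is compact and connected. The two parts are its path
components. Indeed, along a path from the ray to its first point on the
circle, the lifted angle would have to converge, whereas $\theta_A$ is
unbounded.

\begin{lemma}\label{lem:Spiral}
  The following are equivalent.
  \begin{enumerate}
    \item $B\asub A$.
    \item There is a continuous surjection $S_A\to S_B$ which fixes $(0,0)$
      and $(0,1)$.
    \item Some continuous map $S_A\to S_B$ takes values both on the circle
      and on the ray.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $B=\{b_0<b_1<\cdots\}$.

  \smallskip\noindent
  (1 $\Rightarrow$ 2) Choose $l_0\ge1$ such that all elements of $B$ from
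  $a_{l_0}$ on belong to $A$. For $l\ge l_0$, let $m(l)$ be the least $m$
  with $b_m\ge a_l$. We define $g$ on $[2l,2l+2]$ as follows. If
  $a_l=b_{m(l)}$, it is the translation onto $[2m(l),2m(l)+2]$; in this
  case $m(l+1)=m(l)+1$. Otherwise $m(l+1)=m(l)$, and we let $g(s)$ be the
  point of $[2m(l),2m(l)+1]$ at which $\theta_B$ has the value
  $\theta_A(s)$. Extend $g$ linearly to $[0,2l_0]$ with $g(0)=0$.

  Then $g$ is continuous, tends to infinity, and satisfies
  $\theta_B(g(s))=\theta_A(s)$ for large $s$. The required map acts by $g$
  on the ray and by the identity on the circle.

  \smallskip\noindent
  (2 $\Rightarrow$ 3) Immediate.

  \smallskip\noindent
  (3 $\Rightarrow$ 1) Let $f$ be such a map. Since the ray is dense, $f$
  must send the ray into the ray and the circle into the circle. On the ray
  it is given by a continuous $g\colon[0,\infty)\to[0,\infty)$, which tends
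  to infinity by uniform continuity. On the circle it has the form
  $z\mapsto dz+\ell(z)\bmod1$, with $d\in\mathbb{Z}$ and
  $\ell\colon\Circ\to\Real$ continuous. By uniform continuity again, the
  continuous function
  \[
    \theta_B(g(s))-d\,\theta_A(s)-\ell(\theta_A(s)\bmod1)
  \]
  tends to $0$ modulo $1$, so it is bounded. Hence there is $M$ such that
  \[
    |\theta_B(g(s))-d\,\theta_A(s)|\le M\qquad\text{for all $s$.}
  \]
  As $\theta_B\circ g$ is non-negative and unbounded, $d\ge1$.

  Let $m$ be large. Choose $s$ with $g(s)=2m+1$, and $l$ with
  $s\in[2l,2l+2]$. Then $b_m!\le d\,a_l!+M$. Between $s$ and $2l+1$ we have
  $\theta_A\ge\theta_A(s)$, and thus $\theta_B\circ g\ge b_m!-2M>0$. So $g$
  remains in $(2m,2m+2)$ there. Evaluating at $2l+1$ gives
  $d\,a_l!-M\le b_m!$. Therefore $|b_m!-d\,a_l!|\le M$.

  If $a_l>b_m$, the left-hand side is at least $b_m\cdot b_m!$. If
  $a_l<b_m$, it is at least $(b_m-d)(b_m-1)!$. Both exceed $M$ for large
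  $m$, so $b_m=a_l\in A$.
\end{proof}

\begin{definition}
  A \emph{necklace} $X$ is given by the following data.
  \begin{enumerate}
    \item A totally disconnected $G_{\delta}$ set $D\subseteq[0,1]$, the
      \emph{axis}.
    \item For each $n\ge1$, a compact metrizable space $X_n$, the $n$th
      \emph{layer}, with a continuous map $\eta\colon X_n\to[0,1]$.
    \item For each $n\ge1$, a subdivision of $[0,1]$ into finitely many
      closed intervals of length at most $1/n$. Each interval is the image
      under $\eta$ of a specified subspace of $X_n$, called a \emph{link}.
      Each link is a copy of some $S_A$, and $A$ is its \emph{type}. The
      links cover $X_n$, and the links of adjacent intervals intersect.
  \end{enumerate}
  We let $X$ be the disjoint union of $D$ and the layers. The
  \emph{height} $\eta$ is extended to $D$ by the identity. The layers are
  clopen in $X$, and the basic neighbourhoods of $z\in D$ are the sets
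  $\eta^{-1}(I)\setminus\bigcup_{n<n_0}X_n$, where $I\ni z$ is a rational
  open interval. We define $\rho\colon X\to[0,1]$ to be $1/n$ on $X_n$ and
  $0$ on $D$.

  A necklace is \emph{straight} if, for some infinite sets $B_{n,k}$, its
  $n$th layer is the union of the links
  \[
    \{(z,(k+h)/n)\mid(z,h)\in S_{B_{n,k}}\}\subseteq\Circ\times[0,1]
    \qquad(0\le k<n),
  \]
  and $\eta$ is the second projection.
\end{definition}

A necklace is Polish. To see this, choose embeddings
$e_n\colon X_n\to[0,1]^{\Nat}$, and let $e$ be $e_n/n$ on $X_n$ and $0$ on
$D$. Then $(\eta,\rho,e)$ is an embedding of $X$ into a Hilbert cube. Its
image is the union of a $G_{\delta}$ set and a locally compact set, hence is
$G_{\delta}$.

In a straight necklace, adjacent links meet in exactly one point, and other
pairs of links are disjoint. So each layer retracts onto each of its links.
The retraction sends the lower links to a point of the circle, and the upper
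links to the first point of the ray.

Let $X^1,\dots,X^k$ be necklaces, $Y$ a straight necklace, and $K$ a compact
metrizable space. Let $f\colon W\to Y$ be a continuous map on an open subset
$W$ of $X^1\times\dots\times X^k\times K$. We call $w\in W$ \emph{passive}
if $f(w)$ lies on the axis and the following holds. There are a
neighbourhood $V$ of $f(w)$ and neighbourhoods $N_i$ of those coordinates
$w_i$ that lie on an axis, such that
\begin{equation}\label{eq:Passive}
  \parbox{0.8\textwidth}{$B\not\asub A$ whenever $B$ is the type of a link
  contained in $V$ and $A$ is the type of a link contained in one of the
  $N_i$.}
\end{equation}

\begin{lemma}\label{lem:Rigid}
  The values of $f$ at passive points are covered by countably many subsets
  of the axis of $Y$, each of which is a continuous image of a closed
  subset of $K$.
\end{lemma}
\begin{proof}
  In each $X^i$, fix a countable family of arcs such that every point off
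  the axis lies in arbitrarily small members of the family. Fix also a
  countable family of compact sets which contains a neighbourhood base at
  each point of $K$.

  Let $w$ be passive. We may take $V$ and the $N_i$ to be basic. Put
  $P_i=N_i\cap\rho^{-1}(0)$ if $w_i$ is on the axis. For the other
  coordinates, let $P_i=N_i$ be one of the fixed arcs through $w_i$. Let
  $K'$ be one of the fixed compact sets, containing the last coordinate of
  $w$. Taking these sets small enough, we may assume that
  $N=\prod_i N_i\times K'$ is contained in $W$ and that $f(N)\subseteq V$.
  Put $P=\prod_i P_i\times K'$. Only countably many sets $P$ arise in this
  way.

  We claim that $f(u)=f(u')$ whenever $u,u'\in P$ have the same last
  coordinate $c$ and $f(u)$ is on the axis. This suffices. Indeed, it shows
  that for any fixed $u_0\in\prod_i P_i$, the values of $f$ on $P$ which
  lie on the axis are all taken on the compact set
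  $(\{u_0\}\times K')\cap f^{-1}(\rho^{-1}(0))$.

  If $P_i$ is an arc, put $M^n_i=P_i$. Otherwise let $M^n_i$ be the union
  of those links in the $n$th layer of $X^i$ whose intervals meet the
  closed interval between $u_i$ and $u'_i$. Then
  $M^n=\prod_i M^n_i\times\{c\}$ is connected, and it is contained in $N$
  for large $n$. There are points $v_n,v'_n\in M^n$ with $v_n\to u$ and
  $v'_n\to u'$. As $\rho$ has countable range, $\rho\circ f$ has a constant
  value $\rho_n$ on $M^n$, and $\rho_n\to\rho(f(u))=0$. The claim follows
  by passing to the limit, once we know that for large $n$
  \begin{equation}\label{eq:Height}
    |\eta(f(v_n))-\eta(f(v'_n))|\le2\rho_n .
  \end{equation}

  If $\rho_n=0$, then $f(M^n)$ is a connected subset of the axis, so it is
  a single point. Suppose that $\rho_n=1/m$ and that \eqref{eq:Height}
  fails. Then some link of the $m$th layer of $Y$ lies strictly between the
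  two heights. It is contained in $V$; let $B$ be its type. Composing $f$
  with the retraction onto this link gives a map $M^n\to S_B$ with values
  both on the circle and on the ray. Changing one coordinate at a time, we
  obtain a map $M^n_i\to S_B$ with the same property for some $i$. Then
  $M^n_i$ is not an arc. Since adjacent links intersect, the restriction to
  one of its links again has this property. By Lemma~\ref{lem:Spiral}, the
  type $A$ of that link satisfies $B\asub A$. This contradicts
  \eqref{eq:Passive}.
\end{proof}

\subsection{Independent principles}\label{sec:Independent}
Let $C$ be the Cantor middle-third set, and let $\Irr$ be the set of
irrationals in $[0,1]$. Write $N(A,D)$ for the straight necklace with axis
$D$ all of whose links have type $A$. We put
\[
  X_A=N(A,C),\qquad X'_A=N(A,\Irr)\times\Cantor .
\]

\begin{theorem}\label{thm:Independent}
  Let $\mathcal{A}$ be a family of infinite subsets of $\Nat$, and let
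  $B\subseteq\Nat$ be infinite. The following are equivalent.
  \begin{enumerate}
    \item $B\asub A$ for some $A\in\mathcal{A}$.
    \item The principles $\Cont_{X_A}$ for $A\in\mathcal{A}$ together imply
      $\Cont_{X_B}$.
    \item The principles $\Cont_{X'_A}$ for $A\in\mathcal{A}$ together
      imply $\Cont_{X'_B}$.
  \end{enumerate}
  If $A$ is infinite and coinfinite, then $\Cont_{X_A}$ lies strictly
  between $\HB$ and $\FAN$, and $\Cont_{X'_A}$ lies strictly between $\FAN$
  and $\BI$.
\end{theorem}
\begin{proof}
  Suppose that $B\asub A$. Apply the map of Lemma~\ref{lem:Spiral}(2) to
  every link, and the identity to the axis. This changes heights in the
  $n$th layer by at most $1/n$, so it is a continuous surjection
  $N(A,D)\to N(B,D)$. Hence (1) implies (2) and (3).

  Suppose that (1) fails. Consider a continuous map $f$ from a member of
  $\Op(\{X_A\mid A\in\mathcal{A}\})$ to $X_B$. Every point that $f$ sends
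  to the axis is passive. By Lemma~\ref{lem:Rigid} with $K$ a point, the
  image of $f$ meets the axis in a countable set. So
  Lemma~\ref{lem:Kernel} applies to the family consisting of the layers and
  the singletons. By Theorem~\ref{thm:Main}, (2) fails.

  Similarly, consider a continuous map from a member of
  $\Op(\{X'_A\mid A\in\mathcal{A}\})$ to $N(B,\Irr)$. By
  Lemma~\ref{lem:Rigid}, its image is contained in a $\sigma$-compact set.
  The space $N(B,\Irr)$ is not $\sigma$-compact, since $\Irr$ is closed in
  it. By Lemma~\ref{lem:Kernel} and Theorem~\ref{thm:Main}, the principle
  for $N(B,\Irr)$ is not implied. As it follows from $\Cont_{X'_B}$, (3)
  fails.

  Finally, $X_A$ is uncountable and $\sigma$-compact, and $X'_A$ maps onto
  $\Cantor$. So the principles lie in the stated intervals by
  Theorem~\ref{thm:Three}. They are not equivalent to an endpoint, because
  the principles for $A$ and for $\Nat\setminus A$ are incomparable.
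\end{proof}

\begin{corollary}\label{cor:Many}
  Strictly between $\HB$ and $\FAN$ there is a family of $2^{\aleph_0}$
  principles of pointfree continuity with the following property. For every
  subfamily, there is a Grothendieck topos satisfying $\BC$ in which the
  members of the subfamily are true and all other members are false. There
  is also such a family strictly between $\FAN$ and $\BI$.
\end{corollary}
\begin{proof}
  Take an almost disjoint family of $2^{\aleph_0}$ infinite sets, and apply
  Theorems~\ref{thm:Independent}, \ref{thm:Main} and~\ref{thm:Model}.
\end{proof}

\subsection{Stable covers and countable covers}\label{sec:Sharp}
We end by showing that stable covers are the right notion in
Theorem~\ref{thm:Main}: ZFC, if consistent, does not prove that they can
always be replaced by countable covers.

\begin{proposition}\label{prop:Sharp}
  Assume $V=L$. There are Polish spaces $X$ and $Y$ such that $\Cont_X$
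  implies $\Cont_Y$, but $Y$ is not a countable union of continuous images
  of open subspaces of finite powers of $X$.
\end{proposition}
\begin{proof}
  There is an uncountable coanalytic set $Q\subseteq C$ without a perfect
  subset \cite[Corollary 25.37]{Jech}. Choose a continuous map
  $h\colon\Irr\to C$ with image $C\setminus Q$. Let $Y$ be a straight
  necklace with axis $C$ whose types $B_{n,k}$ are pairwise disjoint.

  We need continuous maps $\lambda_n\colon[0,1]\to[0,1]$ with the following
  properties.
  \begin{enumerate}[(a)]
    \item There is a subdivision of $[0,1]$ into intervals $J$ of length at
      most $1/n$, each of which is mapped affinely by $\lambda_n$ onto an
      interval of the form $[k/n,(k+1)/n]$.
    \item $\lambda_n(s)\to h(u)$ as $n\to\infty$ and $s\to u$, for every
      $u\in\Irr$.
  \end{enumerate}
  To obtain them, interpolate $h$ linearly between finitely many irrational
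  nodes with mesh less than $1/n$, keeping the function constant before the
  first node and after the last. These interpolants satisfy (b). Then
  approximate the $n$th of them to within $4/n$ by a zigzag as in (a).

  Let $X$ be the following necklace with axis $\Irr$. To an interval $J$ as
  in (a) we assign the link
  \[
    \{(y,s)\in L_k\times J\mid\eta(y)=\lambda_n(s)\}
    \subseteq Y_n\times[0,1],
  \]
  where $L_k$ is the link of $Y_n$ over $\lambda_n(J)$. It is a copy of
  $L_k$, and we give it the same type. The layer $X_n$ is the union of
  these links, with height $s$. Adjacent links intersect, because each link
  of $Y_n$ contains the points of angle $0$ at both ends of its interval.
  By (b), the first projections and $h$ combine to give a continuous map
  $\pi\colon X\to Y$. It maps each link onto a link of the same type.

  We show that $Y\in\gen{\{X\}}$. The layers of $Y$ are countable unions of
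  arcs, and $X$ maps onto $[0,1]$ by its height. Together with $\pi$, this
  gives countably many maps $X\to Y$ whose images cover $Y\setminus Q$.
  That they do so, and that $Q$ has no perfect subset, are $\Pi^1_2$
  statements. So both remain true in every forcing extension. By the
  Mansfield--Solovay theorem \cite[Theorem 25.23]{Jech}, a coanalytic set
  with a constructible code and no perfect subset consists of constructible
  points. Thus $Q$ acquires no new points, and it is covered by the
  constant maps of the ground model. By Lemma~\ref{lem:Forcing}(1) we have
  $Y\in\gen{\{X\}}$, and so $\Cont_X$ implies $\Cont_Y$.

  Now let $f\colon W\to Y$ be continuous, with $W$ open in a finite power
  of $X$, and suppose that $f(w)\in Q$. If $w_i$ lies on the axis, then
  $\pi(w_i)=h(w_i)\ne f(w)$. Choose a neighbourhood $V$ of $f(w)$ and an
  open set $V'$ disjoint from $V$ which contains all these points $h(w_i)$.
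  Put $N_i=\pi^{-1}(V')$. The type of a link contained in $N_i$ is the type
  of a link contained in $V'$, so it is disjoint from the type of any link
  contained in $V$. Hence $w$ is passive. By Lemma~\ref{lem:Rigid} with $K$
  a point, $f(W)\cap Q$ is countable. Since $Q$ is uncountable, countably
  many such images cannot exhaust $Y$.
\end{proof}

\end{document}
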